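\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cE}{\mathcal E}
\begin{document}

\begin{center}{\Large\bf The Happer Degeneracies and Hermitian Symmetric Spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

We show that Happer's degeneracy of $H={\bf K}\cdot{\bf S}+bS_z$, at $S=1$ and $b=K+\frac12$, has a counterpart for every irreducible Hermitian symmetric space, including those of $E_6$ and $E_7$. Spin 1 becomes the adjoint representation, the field becomes $K+h/4$ and the energy becomes $-h/4$, where $h$ is the dual Coxeter number. We determine the degenerate space exactly. It fills a finite fraction of the Hilbert space and contains a multiplet of the whole Lie algebra. For the original Hamiltonian with arbitrary $S$, $K$ and $b\neq0$, we prove that no level other than Happer's is more than $\lceil S\rceil$-fold degenerate.

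\medskip
PACS numbers: 02.20, 03.65

\bigskip
{\bf (I) Introduction}\quad Spin relaxation in dense rubidium vapor shows resonances that have been traced to triplet dimers$^{[1]}$. Without the spin-axis interaction, a dimer is described by
\[
H={\bf K}\cdot{\bf S}+bS_z, \tag{1}
\]
which conserves $m=K_z+S_z$. For $S=1$ and $b=x(K+\frac12)$, Happer$^{[2]}$ found that $2K+1$ levels cross at $E=-\frac12$ when $x=\pm1$. At $x=1$ they have $m=K,\dots,-K+1$ and $m=-K-1$, with a gap at $m=-K$.

Bai, Ge and Xue$^{[3]}$ connected these states by Yangian generators with $m$-dependent coefficients. By counting the coefficients they argued that only $S=1$ is allowed. Yuzbashyan, Happer, Altshuler and Shastry$^{[4]}$ built an $su(2)$ symmetry from the known eigenvectors. They left open why the effect is absent for other $S$, and suggested studying corrections to the large-$K$ limit. Gubser and Bradley$^{[5]}$ related the degeneracy to the commutator and anticommutator of the Hamiltonians at fields $\pm b$, and reported approximate degeneracies for integer $S>1$. To our knowledge, exact degeneracies of this size have not been excluded for general $S$, and the effect has not been extended beyond $sl(2)$. In this paper we do both.

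We first fix the notation. Let $\g$ be a complex simple Lie algebra, with the invariant form $(\ ,\ )$ for which long roots have squared length 2. The adjoint Casimir is then $2h$, where $h$ is the dual Coxeter number. We use the form to identify weights with Cartan elements. Choose a simple root $\gamma_1$ that has coefficient 1 in the highest root, and let $\zeta$ be its fundamental weight. Such choices correspond to the irreducible Hermitian symmetric spaces. The eigenspaces of $\ad\zeta$ give $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{\pm1}$ are abelian and $\zeta$ spans the center of $\g_0$.

Let $\ell=2K$ be a positive integer, and let $(\pi_\ell,V_\ell)$ be the irreducible representation with highest weight $\ell\zeta$. For a second finite-dimensional representation $\sigma$, and dual bases $X_i$, $X^i$ of $\g$, put
\[
H=\frac12\sum_i\sigma(X^i)\otimes\pi_\ell(X_i)+b\,\sigma(\zeta),\qquad b\ \text{real}. \tag{2}
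\]
This Hermitian operator is an exchange coupling plus a field on one partner. The field breaks $\g$ down to $\g_0$. For $\g=sl(2)$ we have $h=2$, Eq.(2) is Eq.(1), and $S=1$ means $\sigma=\ad$. We shall prove two statements.

\medskip
{\bf (A)} {\it For every $(\g,\zeta)$ and $K$, the Hamiltonian (2) with $\sigma=\ad$ and $b=K+h/4$ has the level $E=-h/4$, with multiplicity at least $\dim V_\ell$. The eigenspace is given exactly by Eq.(16). As $K\to\infty$, its dimension divided by $\dim V_\ell$ tends to the integer $\nu_*$ of Table 1.}

\medskip
{\bf (B)} {\it For all $S,K\ge\frac12$ and $b\ne0$, every level of the Hamiltonian (1) has multiplicity at most $\lceil S\rceil$, the least integer $\ge S$. The only exception is $S=1$, $b=\pm(K+\frac12)$, $E=-\frac12$.}

\bigskip
{\bf (II) Oscillator form of $H$}\quad Let $e_a$ be root vectors forming a basis of $\g_1$, with $e_1$ belonging to $\gamma_1$. Let $f_a$ be the dual basis of $\g_{-1}$, and put $Z=\sum_a z_ae_a$. For any number $t$, the algebra $\g$ has the standard representation
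\[
\pi_t(X)=\sum_a\big(X,e^{-\ad Z}f_a\big)\,\partial_a+t\,\big(X,e^{-\ad Z}\zeta\big),\qquad e^{-\ad Z}\zeta=\zeta+Z, \tag{3}
\]
on the space $P$ of polynomials in the $z_a$. For $sl(2)$ and $t=2K$ it reads $K_+=\partial$, $K_z=K-z\partial$, $K_-=2Kz-z^2\partial$. We use three known facts.

(F1)$^{[6]}$ There are mutually orthogonal long roots $\gamma_1,\dots,\gamma_r$ with the following property. Under $\pi_\ell(\g_0)$, the space $P$ is a direct sum of inequivalent irreducible modules $P_\lambda$, one for each integer sequence $\lambda_1\ge\dots\ge\lambda_r\ge0$. The highest vector $\phi_\lambda$ of $P_\lambda$ has weight $\mu_\lambda=\ell\zeta-\sum_j\lambda_j\gamma_j$. The subspaces $P_\lambda$ do not depend on $\ell$.

(F2)$^{[7]}$ For an integer $\ell\ge0$, the constant polynomial generates under $\pi_\ell(\g)$ the module
\[
V_\ell=\bigoplus_{\lambda_1\le\ell}P_\lambda. \tag{4}
\]

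(F3)$^{[8]}$ Let $F$ be $\g$ or $\g_0$, viewed as a $\g_0$-module. The number of constituents of $F\otimes P_\lambda$ with dominant highest weight $\mu_\lambda+\beta$ is the dimension of the space of vectors of weight $\beta$ in $F$ that are killed by all $E_\alpha^{\,n_\alpha+1}$. Here $E_\alpha$ runs over the simple root vectors of $\g_0$, and $n_\alpha$ are the Dynkin labels of $P_\lambda$.

We write $\lambda^+=(\lambda_1+1,\lambda_2,\dots,\lambda_r)$. Since $\gamma_1$ is simple, $f_1$ and $z_1$ are highest vectors for $\g_0$. Hence $z_1\phi_\lambda$ is a highest vector of $P_{\lambda^+}$.

Now let $H$ act with all of $P$ as its second factor, and define
\[
A=\sigma(Z),\qquad D=\sum_a\sigma(f_a)\,\partial_a,\qquad Q=\sum_a\sigma(f_a)\sigma(e_a). \tag{5}
\]
These operators commute with the total action of $\g_0$, and $A$ is nilpotent. Eq.(3) gives
\[
\sum_i\sigma(X^i)\,\pi_\ell(X_i)=e^{-A}\Big[\sum_a\sigma(f_a)\,e^{A}\partial_a+\ell\,\sigma(\zeta)\,e^{A}\Big].
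\]
Factorizations of this kind are familiar for the oscillator Lax matrices of Yangians$^{[9]}$. Using $e^A\partial_ae^{-A}=\partial_a-\sigma(e_a)$ and $e^A\sigma(\zeta)e^{-A}=\sigma(\zeta)-A$, we obtain
\[
\widetilde H\equiv e^A\,(2H)\,e^{-A}=D-2bA+(\ell+2b)\,\sigma(\zeta)-Q. \tag{6}
\]
For $Y\in\g_0$, Eq.(3) also gives $\pi_0(Y)=\sum_a(Y,[f_a,Z])\,\partial_a$. With dual bases $Y_j$, $Y^j$ of $\g_0$ we therefore have
\[
[D,A]=Q+\sum_a\sigma([f_a,Z])\,\partial_a=Q+\sum_j\sigma(Y^j)\,\pi_0(Y_j). \tag{7}
\]

\bigskip
{\bf (III) The degenerate set}\quad Take $\sigma=\ad$. The element $\sum_a[e_a,f_a]$ is central in $\g_0$, and its product with $\zeta$ is $\dim\g_1$. Since $2h(\zeta,\zeta)={\rm tr}(\ad\zeta)^2=2\dim\g_1$, this element is $h\zeta$.

Let $C_1$, $C_2$ and $C_{12}$ denote the Casimir $\sum_jY^jY_j$ acting on the first factor, the second factor and their product. The adjoint Casimir of $\g$ is $2h=C_1+2Q+h\ad\zeta$. Together with the fact that $\g_{\pm1}$ are abelian, this gives
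\[
Q=0\ \text{ on }\g_1,\qquad Q=h-\tfrac12C_1\ \text{ on }\g_0,\qquad Q=h\ \text{ on }\g_{-1}. \tag{8}
\]
On $\g_0\otimes P$ we have $\ad\zeta=0$, so $\pi_0$ may be replaced by $\pi_\ell$ in Eq.(7). The last sum there is then $\frac12(C_{12}-C_1-C_2)$. Thus on $\g_0\otimes P$
\[
[D,A]=2R+\Gamma,\qquad R=\tfrac12(h-C_1),\qquad \Gamma=\tfrac12(C_{12}-C_2). \tag{9}
\]
Put $\kappa=\ell+h/2$ and $b=x\kappa/2=x(K+h/4)$, and extend $R$ by zero on $\g_{\pm1}$. Eq.(6) becomes
\[
\widetilde H+\tfrac h2=D-x\kappa A+(1+x)\,\kappa\ad\zeta-R. \tag{10}
\]

We solve $H\psi=-\frac h4\psi$ for $x\ne-1$. Write $e^A\psi=w_++w+w_-$, with first factors in $\g_1$, $\g_0$ and $\g_{-1}$, respectively. The $\g_{\pm1}$ components of the eigenvalue equation give
\[
w_+=\frac{x}{1+x}\,Aw,\qquad w_-=\frac{1}{(1+x)\kappa}\,Dw. \tag{11}
\]
The $\g_0$ component is $Dw_+-x\kappa Aw_--Rw=0$, that is, $x[D,A]w=(1+x)Rw$. By Eq.(9), the whole problem reduces to
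\[
\big[\,x\,\Gamma+(x-1)R\,\big]\,w=0,\qquad w\in\g_0\otimes P. \tag{12}
\]
This equation is the origin of the degeneracy. At $x=1$ the term $R$ drops out, and only the condition $\Gamma w=0$ remains.

A constituent of $\g_0\otimes P_\lambda$ has highest weight $\mu_\lambda$ or $\mu_\lambda+\alpha$, where $\alpha$ is a root of $\g_0$. In the first case $\Gamma=0$. In the second,
\[
2\Gamma=(\mu_\lambda+\rho,\alpha)+(\mu_\lambda+\alpha+\rho,\alpha),
\]
where $\rho$ is half the sum of the positive roots of $\g_0$. Both $\mu_\lambda+\rho$ and $\mu_\lambda+\alpha+\rho$ are strictly dominant. The two terms are therefore nonzero and of the same sign, so $\Gamma\ne0$.

By (F3), the constituents of the first kind are counted by the Cartan elements annihilated by all simple roots of $\g_0$ with $n_\alpha=0$. The map $w\mapsto\psi$ is injective and commutes with $\g_0$. Hence at $x=1$ the eigenspace in $\g\otimes P$ is
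\[
\widehat\cE\cong\bigoplus_\lambda\nu(\lambda)\,P_\lambda,\qquad \nu(\lambda)=1+\#\{\text{nonzero Dynkin labels of }P_\lambda\}. \tag{13}
\]

One copy of each $P_\lambda$ has a closed form. For $\phi\in P$ let
\[
\Psi[\phi]=\sum_iX^i\otimes\pi_\kappa(X_i)\phi+\kappa\,\zeta\otimes\phi. \tag{14}
\]
The vector $w=\zeta\otimes\phi$ obeys $\Gamma w=0$, and Eq.(3) gives
\[
e^A\Psi[\phi]=\sum_af_a\otimes\partial_a\phi+\kappa(2\zeta-Z)\phi=Dw+2\kappa w+\kappa Aw.
\]
This is $2\kappa(w_-+w+w_+)$ at $x=1$, so $\Psi[\phi]\in\widehat\cE$. Moreover $\pi_\kappa(X)-\pi_\ell(X)=\frac h2(X,\zeta+Z)$, so for $\phi\in V_\ell$
\[
\Psi[\phi]\equiv\frac h2\sum_ae_a\otimes z_a\phi\pmod{\g\otimes V_\ell}. \tag{15}
\]

It remains to find the physical eigenspace $\cE=\widehat\cE\cap(\g\otimes V_\ell)$. The $\gamma_j$ are orthogonal long roots, so an integer combination of them is a weight of $\g$ only if it is $0$ or $\pm\gamma_j$. By (F3), $P_\lambda$ can then occur in $\g\otimes P_{\lambda'}$ with $\lambda'\neq\lambda$ only if $\lambda'$ differs from $\lambda$ by $\pm1$ in a single entry, and it occurs there at most once. In view of Eq.(4) there are three cases.

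(i) $\lambda_1<\ell$. Every such $\lambda'$ has $\lambda'_1\le\ell$, so all $\nu(\lambda)$ copies lie in $\cE$.

(ii) $\lambda_1=\ell$. Only $\lambda'=\lambda^+$ lies outside $V_\ell$. Membership in $\cE$ is thus at most one linear condition on the $\nu(\lambda)$ highest vectors. The vector $\Psi[\phi_\lambda]$ violates it, by Eq.(15) and $z_1\phi_\lambda\notin V_\ell$. Exactly $\nu(\lambda)-1$ copies remain.

(iii) $\lambda_1>\ell$. Now $P_\lambda$ occurs in $\g\otimes V_\ell$ only if $\lambda=(\lambda')^+$ with $\lambda_1'=\ell$. It then occurs once, with highest vector $f_1\otimes\phi_{\lambda'}$, which must be an eigenvector of $H$. Only the Cartan terms of Eq.(2) contribute to its expectation value. Its energy is therefore $-\frac12(\gamma_1,\mu_{\lambda'})-b=K-b$, and this equals $-h/4$ at $x=1$.

Collecting the three cases, we obtain
\[
\cE\cong\bigoplus_{\lambda_1<\ell}\nu(\lambda)\,P_\lambda\ \oplus\ \bigoplus_{\lambda_1=\ell}\Big[(\nu(\lambda)-1)\,P_\lambda\oplus P_{\lambda^+}\Big]. \tag{16}
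\]
The weight $-\gamma_1$ is dominant for $\g_0$, so Weyl's formula gives $\dim P_{\lambda^+}\ge\dim P_\lambda$. Therefore
\[
\dim\cE\ \ge\ \sum_{\lambda_1\le\ell}\nu(\lambda)\dim P_\lambda\ \ge\ \dim V_\ell. \tag{17}
\]

The Dynkin labels of $P_\lambda$ are nonnegative linear functions of $\lambda$. Hence $\nu(\lambda)$ takes a constant value $\nu_*$ for $\lambda_1>\dots>\lambda_r>0$. By Weyl's formula, $\dim P_\lambda$ is a product of positive affine functions of $\lambda$, say of total degree $\delta$. Then $\dim V_\ell$ grows like $\ell^{r+\delta}$, while the $O(\ell^{r-1})$ boundary terms of Eq.(16) contribute $O(\ell^{r+\delta-1})$. So $\dim\cE/\dim V_\ell=\nu_*+O(1/\ell)$. The values of $\nu_*$, read off from the weights in (F1), are listed in Table 1. This proves (A).

\begin{center}
\begin{tabular}{llcccc}
$\g$ & $[\g_0,\g_0]$ & $h$ & $r$ & $\nu_*$ & $R$ on $[\g_0,\g_0]$\\ \hline
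$sl(p+q)$, $p<q$ & $sl(p)\oplus sl(q)$ & $p+q$ & $p$ & $2p$ & $\pm(q-p)/2$\\
$sl(2p)$ & $sl(p)\oplus sl(p)$ & $2p$ & $p$ & $2p-1$ & $0$\\
$sp(2n)$, $n\ge2$ & $sl(n)$ & $n+1$ & $n$ & $n$ & $1/2$\\
$so(2n)$, $n\ge5$ & $sl(n)$ & $2n-2$ & $\lfloor n/2\rfloor$ & $\lceil n/2\rceil$ & $-1$\\
$so(N)$, $N\ge7$ & $so(N-2)$ & $N-2$ & $2$ & $2$ & $3-N/2$\\
$E_6$ & $so(10)$ & $12$ & $2$ & $3$ & $-2$\\
$E_7$ & $E_6$ & $18$ & $3$ & $3$ & $-3$
\end{tabular}

\medskip Table 1
\end{center}

\bigskip
{\bf (IV) Raising and lowering operators}\quad By case (i), the map $\Psi$ embeds the polynomial space $V_{\ell-1}$ in $\cE$. For $X\in\g$ define
\[
J(X)\,\Psi[\phi]=\Psi[\pi_{\ell-1}(X)\phi],\qquad\phi\in V_{\ell-1}, \tag{18}
\]
and let $J(X)$ vanish on the orthogonal complement of $\Psi[V_{\ell-1}]$. At $x=1$ the Hamiltonian is a constant on $\Psi[V_{\ell-1}]$ and preserves the complement. Therefore
\[
[H,J(X)]=0,\qquad [J(X),J(Y)]=J([X,Y]).
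\]
So the degenerate level contains an irreducible multiplet of the whole algebra $\g$, with highest weight $(\ell-1)\zeta$. The raising operators $J(e_a)$ and the lowering operators $J(f_a)$ connect all its states. They do not reach the rest of $\cE$, which comes from the other solutions of $\Gamma w=0$ through Eq.(11).

For $sl(2)$, Eq.(14) has a simple meaning. Classically, a spin-1 state polarized along ${\bf K}+b\hat z$ has zero energy. The exact eigenvector is $({\bf K}'+b\hat z)\phi$, where ${\bf K}'$ is the differential operator of spin $K+\frac12$ instead of $K$. Explicitly, with $m=K-j$,
\[
\Psi[z^j]=j\,f\otimes z^{j-1}+(2K+1-j)\big(2\zeta\otimes z^j+e\otimes z^{j+1}\big). \tag{19}
\]
The values $0\le j\le2K-1$ give the multiplet of spin $K-\frac12$ found in Ref.[4]. For $j=2K$ the vector contains the forbidden power $z^{2K+1}$, which explains the gap at $m=-K$. For $j=2K+1$ the forbidden terms vanish, and the isolated state $m=-K-1$ is left.

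\bigskip
{\bf (V) Arbitrary spin $S$}\quad We return to Eq.(1) with $b\neq0$, and put $k=K+\frac12$ and $c=S(S+1)$. At fixed $m$, the Hamiltonian is a Hermitian tridiagonal matrix with nonzero off-diagonal elements, so its eigenvalues are simple. The multiplicity of a level is therefore the number of values of $m$ at which it occurs.

Eq.(6) now reads $\widetilde H+c=S_-\partial-2bzS_++2(k+b)S_z+S_z^2$. The operator $e^A$ carries the states of given $m$ into the span of the vectors $|s\rangle\otimes z^{K-m+s}$, $-S\le s\le S$. We keep all $2S+1$ of these vectors, even when some powers are negative. On their span $\widetilde H+c$ acts by the matrix
\[
M(m)=L+\tfrac12\{S_z,\,S_z+S_-\},\qquad L=2(k+b)S_z+(k-m)S_--2bS_+. \tag{20}
\]
Thus every $m$ at which the level $E$ occurs is a root of $\chi(m)=\det(M(m)-c-2E)$.

The matrix $M(m)$ is tridiagonal, and $m$ enters it linearly and only below the diagonal. Hence $\chi$ has degree at most $\lfloor(2S+1)/2\rfloor=\lceil S\rceil$. Suppose that $E$ has a larger multiplicity. Then $\chi$ vanishes identically, and the constant $c+2E$ is an eigenvalue of $M(m)$ for {\it every} real $m$, physical or not. We test this in the limit $bm\to+\infty$, with $S$, $K$ and $b$ fixed. Put
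\[
\omega=2\sqrt{k^2+b^2+2bm},\qquad u=\frac{2(k+b)}{\omega},\qquad v=\frac{2(k-b)}{\omega}, \tag{21}
\]
and $\Sigma_u=S_x+u(S_z+iS_y)$.

Since $[\Sigma_u,\Sigma_v-\Sigma_u]=-(\Sigma_v-\Sigma_u)\neq0$, there is an inner automorphism of $sl(2)$ that sends $S_z$ to $\Sigma_u$ and $S_-$ to $\Sigma_v-\Sigma_u$. It preserves the bilinear product in which $S_x,S_y,S_z$ are orthonormal. For $b\ne0$, the element $L$ is determined by the three numbers
\[
L\cdot S_z=\omega u,\qquad L\cdot S_-=\omega(v-u),\qquad L\cdot L=\omega^2,
\]
so it is sent to $\omega S_z$. Therefore $M(m)$ is similar to
\[
\omega S_z+\tfrac12\{\Sigma_u,\Sigma_v\}=\omega S_z+\tfrac c2(1-uv)+T,\qquad T=\tau S_z^2+\sum_\pm\big(a_\pm\{S_z,S_\pm\}+d_\pm S_\pm^2\big), \tag{22}
\]
where
\[
\tau=\tfrac12(3uv-1),\qquad a_\pm=\tfrac14(u+v\pm2uv),\qquad d_\pm=\tfrac14(1\pm u)(1\pm v).
\]
The eigenvalues are $s\omega+O(1)$. For half-integer $S$ none of them stays bounded, which proves (B) in that case.

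For integer $S$ only the eigenvalue $\eta$ belonging to $s=0$ is bounded. Because $S_z$ has simple spectrum, $\eta$ is analytic near the origin in $1/\omega$, $u$ and $v$, regarded as independent variables. The anti-automorphism ${\bf S}\to-{\bf S}$ preserves spectra and fixes $T$, so $\eta$ is even in $\omega$ at fixed $u$ and $v$:
\[
\eta=\frac c2(1-uv)+\frac{\eta_3(u,v)}{\omega^2}+\frac{\eta_5(u,v)}{\omega^4}+O(\omega^{-6}). \tag{23}
\]
By Eq.(21), $u$ and $v$ are of order $1/\omega$. To reach order $\omega^{-4}$ we thus need $\eta_3$ through degree two, and $\eta_5$ only at $u=v=0$.

Third-order perturbation theory gives $\eta_3=\sum_{s,s'\neq0}T_{0s}T_{ss'}T_{s'0}/(ss')$. Put $W=a_+^2d_-+a_-^2d_+$ and use $\langle s+1|S_+|s\rangle^2=c-s(s+1)$. The pairs $(s,s')$ contribute as follows:
\[
\begin{array}{ll}
\pm(1,1):\ \ 2\tau c\,a_+a_-,\qquad & \pm(2,2):\ \ 2\tau c(c-2)\,d_+d_-,\\[3pt]
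\pm(1,-1):\ \ c^2W, & \pm(1,2),\ \pm(2,1):\ \ 3c(c-2)\,W.
\end{array}
\]
Dropping terms of degree four and higher, we have $a_+a_-=\frac1{16}(u+v)^2$, $d_+d_-=\frac1{16}(1-u^2-v^2)$ and $W=\frac1{32}(u+v)^2$. To the same accuracy,
\[
\eta_3=B\big[-1+uv+3(u+v)^2\big],\qquad B=\frac{c(c-2)}{16}. \tag{24}
\]

At $u=v=0$ the perturbation is $T=-\frac12S_z^2+\frac14(S_+^2+S_-^2)$, which is tridiagonal on the states with even $s$. Put $\epsilon=\eta-c/2$ and $B'=(c-6)(c-12)/16$. Eliminating the states $s\neq0$ gives
\[
\epsilon=\sum_\pm B\left[\epsilon+2\mp2\omega-\frac{B'}{8\mp4\omega+O(\omega^{-1})}\right]^{-1}.
\]
The bracket equals
\[
2+\epsilon+\frac{B'}{2\omega^2}\mp\Big(2\omega-\frac{B'}{4\omega}\Big)+O(\omega^{-3}).
\]
Adding the two signs, we find
\[
\epsilon=-\frac B{\omega^2}\Big[1+\frac\epsilon2+\frac{2+B'}{2\omega^2}\Big]+O(\omega^{-5}).
\]
Since $B'-B=\frac92-c$, it follows that
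\[
\eta_5(0,0)=-B\Big(1+\frac{B'-B}2\Big)=B\Big(\frac c2-\frac{13}4\Big). \tag{25}
\]

Substituting Eqs.(21), (24) and (25) into Eq.(23) yields
\[
\eta=\frac c2+\frac{2c(b^2-k^2)-B}{\omega^2}+\frac{B}{\omega^4}\Big[4(k^2-b^2)+48k^2+\frac c2-\frac{13}4\Big]+O(\omega^{-5}). \tag{26}
\]
This must equal the constant $c+2E$. The three orders give, in turn,
\[
E=-\frac c4,\qquad b^2=k^2+\frac{c-2}{32},\qquad (c-2)\Big(48k^2+\frac{3c}8-3\Big)=0. \tag{27}
\]
The last factor is positive because $k\ge\frac12$. Hence $c=2$, which means $S=1$, $b=\pm(K+\frac12)$ and $E=-\frac12$. This proves (B). We close with some remarks.

(a) The level in (A) is a crossing at a special field. The states of case (iii) have energy $K-b$, which falls with $b$. The state $\Psi[1]$ has $\langle\ad\zeta\rangle>0$, so its energy rises. Further, suppose that $x\ne\pm1$ and that some multiplet $P_\lambda$ has energy $-h/4$. Its $w$ lies in a copy of $P_\lambda$ inside $\g_0\otimes P_\lambda$, so $\Gamma w=0$, and Eq.(12) forces $Rw=0$. Now $R=h/2$ on $\zeta$, and its other values are in Table 1. So none of the multiplets in Eq.(16) stays at $-h/4$, except in the row $sl(2p)$ with $p\ge2$. In that row $\nu(\lambda)-1$ copies with $\lambda_1<\ell$ are present at every field, and one more joins them at $x=1$.

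(b) The simplest new case is an $su(3)$ octet coupled to a symmetric tensor of rank $\ell$. Here $\dim P_\lambda=\lambda_1+1$, and Eq.(16) gives $\dim\cE=(\ell+1)(\ell+2)$. Thus exactly one quarter of all states meet at $E=-\frac34$ when $b=K+\frac34$. For ${\bf 8}\otimes{\bf 3}$ they form an isospin singlet, a doublet and a triplet. The triplet is that of case (iii). The other two can be checked directly, since their blocks of $2H+\frac32$ at $b=\frac54$ are the singular matrices
\[
\begin{pmatrix}3/2&\sqrt3\\ \sqrt3&2\end{pmatrix},\qquad
\begin{pmatrix}3/2&\sqrt{3/2}&0\\ \sqrt{3/2}&-2&\sqrt{3/2}\\ 0&\sqrt{3/2}&-1/2\end{pmatrix}.
\]

(c) Statement (B) does not follow from the counting in Ref.[3]. The Yangian raising operator there is a combination of $S_+$, $K_+$ and $S_zK_+-S_+K_z$. For $b\ne0$ these span the same space as $G_+=K_++S_+$, $[H,G_+]$ and $[H,[H,G_+]]$. On an eigenvector, such a combination acts as $G_+$ followed by an arbitrary quadratic polynomial in $H$. For $S=1$ this polynomial can select any one level at the next value of $m$, whatever the field. So the counting reflects the size of the blocks, and does not decide whether the levels are degenerate.

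(d) The value $E=-S(S+1)/4$ in Eq.(27) is the one near which Gubser and Bradley$^{[5]}$ observed approximate degeneracies for integer $S\le5$. For $S=2$, Eq.(27) has the formal solution $k=\frac18$, $b=\frac38$, and the $5\times5$ determinant $\chi$ does vanish identically there. This checks Eq.(26), and shows that the restriction to physical $K$ is needed. We do not claim that the bound $\lceil S\rceil$ is attained for every $S$.

In conclusion, spin 1 is special in Happer's model because it is the adjoint representation. Within $sl(2)$, no other spin gives a degeneracy at nonzero field that grows with $K$. The cancellation in Eq.(12), on the other hand, takes place for every irreducible Hermitian symmetric space, and Happer's level is the smallest case of Eq.(16).

\bigskip
{\bf References}
\begin{description}
\item[{[1]}] C.J. Erickson, D. Levron, W. Happer, S. Kadlecek, B. Chann, L.W. Anderson and T.G. Walker, Phys. Rev. Lett. 85, 4237 (2000).
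\item[{[2]}] W. Happer, Degeneracies of the Hamiltonian $x(K+1/2)S_z+{\bf K}\cdot{\bf S}$, Princeton preprint (2000). Its results are reproduced in Refs.[3,4].
\item[{[3]}] C.-M. Bai, M.-L. Ge and K. Xue, The Happer's puzzle degeneracies and Yangian, arXiv:cond-mat/0105610.
\item[{[4]}] E.A. Yuzbashyan, W. Happer, B.L. Altshuler and S.B. Shastry, J. Phys. A 36, 2577 (2003), arXiv:cond-mat/0210506.
\item[{[5]}] S.S. Gubser and R.K. Bradley, Adv. Theor. Math. Phys. 9, 593 (2005), arXiv:physics/0312118.
\item[{[6]}] W. Schmid, Invent. Math. 9, 61 (1969).
\item[{[7]}] J. Faraut and A. Kor\'anyi, J. Funct. Anal. 88, 64 (1990).
\item[{[8]}] K.R. Parthasarathy, R. Ranga Rao and V.S. Varadarajan, Ann. of Math. 85, 383 (1967).
\item[{[9]}] R. Frassek, I. Karpov and A. Tsymbaliuk, Transfer matrices of rational spin chains via novel BGG-type resolutions, arXiv:2112.12065.
\end{description}

\end{document}
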